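\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\operatorname{wt}}

\title{Sharp Bounds for Set System Blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alweiss showed that most $k$-tuples from a family of sets of size at most $w$ extend to $k$ large subfamilies with the same pairwise intersections, and asked for the best bounds. We answer this up to a constant factor for every $k\neq 3$. If each subfamily must contain a $1/n$ proportion of the family, then the optimal bound on the proportion of exceptional tuples is $B_k(w)/n$, where $B_2(w)=\Theta(3^w/\sqrt w)$ and $B_k(w)=\Theta_k\big(\binom{(k-1)w}{w}\big)$ for $k\ge4$. The latter formula is false for $k=3$, where we show that $4.55^w\le B_3(w)\le 4.7^w$ for large $w$.
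\end{abstract}

\section{Introduction}
\subsection{Background and Main Result}

In 2020, Alweiss \cite{A} used the encoding method from the improved sunflower lemma of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ} to show that intersection patterns in a set system can usually be blown up. Let $\F$ be a \emph{$w$-set system}, that is, a family of subsets of a finite ground set $X$, none with more than $w$ elements. Fix $k\ge2$.

\begin{definition}[\cite{A}]
A \emph{blowup} of $(S_1,\dots,S_k)\in\F^k$ consists of subfamilies $\F_i\ni S_i$ of $\F$ such that $T_i\cap T_j=S_i\cap S_j$ whenever $i\ne j$, $T_i\in\F_i$ and $T_j\in\F_j$. The tuple is \emph{$n$-inflatable} if it has a blowup with $|\F_i|\ge|\F|/n$ for all $i$.
\end{definition}

Let $B_k(w)$ be the least $B$ such that, for every $w$-set system $\F$ and every $n\ge1$, at most $B|\F|^k/n$ tuples fail to be $n$-inflatable. The main theorem of \cite{A} says that
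\[
B_k(w)\le k\binom{k+w-1}{k-1}\big(k2^{k-1}\big)^w .
\]
That paper asks for the best bounds, and we know of no later improvement. We prove the following.

\begin{theorem}\label{thm:main}
The optimal constant $B_k(w)$ satisfies:
\begin{enumerate}[(i)]
\item $B_2(w)=\Theta(3^w/\sqrt w)$;
\item $4.55^w\le B_3(w)\le4.7^w$ for all sufficiently large $w$;
\item for each $k\ge4$ there is a constant $C_k$ such that for all $w\ge1$,
\[
\binom{(k-1)w}{w}\le B_k(w)\le C_k\binom{(k-1)w}{w}.
\]
\end{enumerate}
\end{theorem}

By Stirling's formula the binomial coefficient is $\Theta_k(c_k^w/\sqrt w)$, where
\[
c_k=\frac{(k-1)^{k-1}}{(k-2)^{k-2}}\sim ek .
\]
For $k=2,4,5$, the bases $4,32,80$ of \cite{A} are thus replaced by the optimal values $3,\frac{27}4,\frac{256}{27}$. The lower bound in (iii) counts tuples in which $S_1$ is covered by the other sets, so that $\F_1=\{S_1\}$ is forced. For $k\ge 4$ this simple obstruction is the worst one, up to a constant factor. For $k=3$ it is not, because $c_3=4$. In that case we lower the base from $12$ to $4.7$, but we do not determine it exactly.

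We also give an explicit bound with a short proof.

\begin{theorem}\label{thm:easy}
For all $k\ge2$ and $w\ge1$, we have $B_k(w)\le k\big(k(1+1/k)^{k-1}\big)^w<k(ek)^w$.
\end{theorem}

\subsection{Proof Outline}

As in \cite{A}, we color the ground set randomly and let $\F_i$ use the elements of color $i$. Lemmas~\ref{lem:inflate} and~\ref{lem:one} are a more economical form of the ``mimicking'' and recoloring argument of that paper, phrased as a planted distribution as in \cite{MNSZ}. They already give Theorem~\ref{thm:easy}. Random subsets of the ground set play a similar role in the disjointness protocol of H\aa stad and Wigderson \cite{HW}.

For the sharp bound, the sizes of the color classes must depend on the tuple. We choose them by a moving-knife procedure, as in fair division \cite{DS}. If a tuple is not inflatable, this produces color classes which nearly exhaust the ground set and are \emph{all} inadequate. If one class is large, we obtain the main term $\binom{(k-1)w}{w}$. Otherwise we show that the simultaneous failure of two or three classes is exponentially less likely. For three classes we use a H\"older-type inequality, proved by induction on the ground set in the manner of Kane and Tao \cite{KT}. For $k=2$, the factor $1/\sqrt w$ comes from a second moment version of Lubell's chain argument \cite{L}.

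\subsection{Blowing up Disjoint Sets and Sunflowers}

The applications in \cite{A} concern pairwise disjoint tuples and \emph{sunflowers}, which are tuples whose pairwise intersections all coincide. For these a better bound holds.

\begin{corollary}\label{cor:sf}
At most $k^{w+1}|\F|^k/n$ pairwise disjoint $k$-tuples fail to be $n$-inflatable. For $k\ge3$, the same bound holds for sunflowers. Both bounds are sharp up to a factor of $k$.
\end{corollary}

For $k=2$, this replaces $4^w(2w+2)$ by $2^{w+1}$ in the theorem of \cite{A} on complete bipartite subgraphs of induced subgraphs of Kneser graphs. Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} found optimal bounds for large cross-disjoint subfamilies in terms of $|X|$, whereas the bounds here do not depend on $|X|$.

\section{Main Technical Proofs}

In this section we prove the upper bounds. Let $\mu$ be the uniform probability measure on $\F$, and draw $S_1,\dots,S_k$ independently from $\mu$. An element is \emph{shared} if it lies in $S_i$ for at least two indices $i$, and \emph{free} if it lies in no $S_i$. Let $U_i$ be the set of shared elements of $S_i$.

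\begin{definition}
For a set $Y$ of free elements, let $\F_i(Y)=\{T\in\F: U_i\subset T\subset S_i\cup Y\}$. We say that $Y$ is \emph{$i$-poor} if $\mu(\F_i(Y))<1/n$.
\end{definition}

\begin{lemma}\label{lem:inflate}
If $Y_1,\dots,Y_k$ are disjoint sets of free elements and no $Y_i$ is $i$-poor, then $(S_1,\dots,S_k)$ is $n$-inflatable.
\end{lemma}

Let $p=(p_1,\dots,p_j)$ be nonnegative, with $j\le k$ and $\sum p_i\le1$. In a \emph{$p$-coloring}, each element of $X$ independently receives color $i$ with probability $p_i$, and is otherwise blank. Let $Y_i$ be the set of free elements of color $i$, and put
\[
\Pi(p)=n\Pr[Y_i\text{ is $i$-poor for all }i\le j].
\]
The function $\Pi$ is symmetric. It is nonincreasing in each coordinate, since subsets of poor sets are poor, and deleting a coordinate cannot decrease it.

\begin{lemma}\label{lem:knife}
Let $N\ge1$ be an integer and let $\mathcal E$ be an event depending only on $(S_1,\dots,S_k)$. Then
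\[
\Pr[\mathcal E,\text{ the tuple is not $n$-inflatable}]\le\sum_{m}\Pr[\mathcal E,\ Y_i\text{ is $i$-poor whenever }m_i>0].
\]
The sum is over nonnegative integer vectors with $m_1+\dots+m_k=N$, and the term indexed by $m$ uses the $p$-coloring with $p=m/(N+k-1)$.
\end{lemma}

The next three lemmas bound $\Pi$ for one, two and three colors. Write $\phi_a(G)=G(1+1/G)^a$, so that
\begin{equation}\label{eq:phi}
\sum_{s\ge0}\binom{aw}{s}G^{w-s}=\phi_a(G)^w .
\end{equation}

\begin{lemma}\label{lem:one}
Let $p_1>0$. Fix $S_2,\dots,S_k$ with union $V$, and fix $A\subset V$ with $|A|\le w$. The probability that $S_1\cap V=A$ and $Y_1$ is $1$-poor is at most $p_1^{|A|-w}/n$. Consequently,
\begin{equation}\label{eq:one}
\Pi(p_1)\le\sum_{s=0}^w\binom{(k-1)w}{s}p_1^{s-w}\le\phi_{k-1}(1/p_1)^w .
\end{equation}
\end{lemma}

These lemmas suffice for Theorem~\ref{thm:easy} and Corollary~\ref{cor:sf}. For the remaining upper bounds we assume that all sets have size exactly $w$. This is harmless, because we may pad each set with dummy elements of its own, and a blowup in the padded system restricts to a blowup in the original one.

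Inequalities between vectors are coordinatewise, and $p$ \emph{dominates} $q$ if $p\ge q$.

\begin{definition}
Fix $k\ge3$. A vector $q$ with two or three positive coordinates has \emph{rate $c$} if $\Pi(p)\le(w+1)^3(c/\gamma)^w$ for all $w,\F,n$, all $0<\gamma\le1$, and all $p\ge\gamma q$.
\end{definition}

\begin{lemma}\label{lem:two}
Fix $k\ge3$ and an integer $\ell\ge1$, and put
\[
D_\ell(q,\theta)=\Big[\phi_{k-2}\big((q_1^{-\ell}+q_2\theta^{-\ell})^{1/\ell}\big)^\ell\;\phi_{k-2}\big((1+\theta)^\ell/q_2\big)\Big]^{1/(\ell+1)} .
\]
Let $Q\subset(0,1)^2$ be finite. If each $q\in Q$ has $D_\ell(q,\theta)\le c$ for some $\theta>0$, then every point of the convex hull of $Q$ has rate $c$.
\end{lemma}

\begin{lemma}\label{lem:three}
Let $(P,K)=(1,\,1.237)$ if $k=3$, and $(P,K)=(0.8,\,1.19)$ if $k\in\{4,5\}$. Put
\[
H(q)=\prod_{i=1}^3\phi_{k-3}(K^2/q_i)^{1/3}.
\]
Let $Q\subset(0,1)^3$ be finite. If each $q\in Q$ has $q_1+q_2+q_3\le P$ and $H(q)\le c$, then every point of the convex hull of $Q$ has rate $c$.
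\end{lemma}

Lemma~\ref{lem:three} rests on the following inequality. Here and below, $\sigma$ ranges over the subsets of $\{1,2,3\}$ of size at least $2$.

\begin{lemma}\label{lem:local}
Let $(P,K)$ be either pair above. If $p_i>0$, $p_1+p_2+p_3\le P$ and $y_i\ge0$, then
\[
1+\sum_{i=1}^3p_i\big((1+y_i)^{2/3}-1\big)+\sum_\sigma\prod_{i\in\sigma}p_iy_i^{2/3}\le\prod_{i=1}^3(1+Kp_iy_i)^{2/3}.
\]
\end{lemma}

\subsection{Proof of Lemmas~\ref{lem:inflate} and~\ref{lem:knife}}

We have $S_i\in\F_i(Y_i)$. If $i\ne j$, $T_i\in\F_i(Y_i)$ and $T_j\in\F_j(Y_j)$, then
\[
T_i\cap T_j\subset(S_i\cup Y_i)\cap(S_j\cup Y_j)=S_i\cap S_j\subset U_i\cap U_j\subset T_i\cap T_j .
\]
So the families $\F_i(Y_i)$ form a blowup, proving Lemma~\ref{lem:inflate}.

For Lemma~\ref{lem:knife}, give each element an independent uniform label in $\{1,\dots,N+k-1\}$. For an interval $I$, let $Y(I)$ be the set of free elements with labels in $I$. Given $m$, let $I_i$ be the interval of $m_i$ labels starting at $m_1+\dots+m_{i-1}+i$. Thus consecutive intervals are separated by one label. For fixed $m$ with sum $N$, assigning color $i$ to the labels in $I_i$ gives the required $p$-coloring.

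Fix a tuple that is not $n$-inflatable, and any labeling. Choose $m_1,\dots,m_k$ in turn, taking $m_i\le N-m_1-\dots-m_{i-1}$ as large as possible subject to the condition that $m_i=0$ or $Y(I_i)$ is $i$-poor. Suppose that $\sum m_i<N$. Then no $m_i$ attains its upper limit. Hence extending each $I_i$ by one label to the right gives disjoint intervals $I_i'\subset\{1,\dots,N+k-1\}$ such that no $Y(I_i')$ is $i$-poor. This contradicts Lemma~\ref{lem:inflate}. So $\sum m_i=N$, and a union bound over $m$ finishes the proof.

\subsection{Proof of Lemma~\ref{lem:one}}

Let $R$ be the set of elements of $X\setminus V$ with color $1$, and let $\G(R)=\{T\in\F:A\subset T\subset A\cup R\}$. Fix $S_1$ with $S_1\cap V=A$. Then $U_1=A$ and $\F_1(Y_1)=\G(R\cup(S_1\setminus V))$. The set $R\cup(S_1\setminus V)$ is distributed as $R$ conditioned on containing $S_1\setminus V$. This is the event $S_1\in\G(R)$, and its probability is at least $p_1^{w-|A|}$. Summing over $S_1$, the probability in the lemma is at most
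\[
p_1^{|A|-w}\,\E\big[\mu(\G(R))\,\mathbf 1\{\mu(\G(R))<1/n\}\big]\le p_1^{|A|-w}/n .
\]
Since $|V|\le(k-1)w$, summing over $A$ gives \eqref{eq:one}.

\subsection{Proof of Theorem~\ref{thm:easy} and the Bounds in Corollary~\ref{cor:sf}}

Use $k$ equally likely colors. By Lemma~\ref{lem:inflate}, a tuple that is not $n$-inflatable has an $i$-poor $Y_i$ for some $i$. By \eqref{eq:one} and symmetry, this has probability at most $k\phi_{k-1}(k)^w/n$, which is Theorem~\ref{thm:easy}.

For the corollary, only one set $A$ is possible once $S_2,\dots,S_k$ are fixed. It is $\emptyset$ for disjoint tuples and $S_2\cap S_3$ for sunflowers. Lemma~\ref{lem:one} then gives the bound $k\cdot k^w/n$.

\subsection{Proof of Lemma~\ref{lem:two}}

Let $W=S_3\cup\dots\cup S_k$. The \emph{type} of a tuple is $(s_1,s_2,u)$, where $s_i=|S_i\cap W|$ and $u=|(S_1\cap S_2)\setminus W|$. Put
\[
b_1=\binom{(k-2)w}{s_1}\binom{w-s_2}{u}p_1^{-(w-s_1-u)},\qquad
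b_2=\binom{(k-2)w}{s_2}\binom{w-s_1}{u}p_2^{-(w-s_2-u)} .
\]
Given $S_2,\dots,S_k$ and the type, the two binomial coefficients in $b_1$ bound the number of choices for $A$ in Lemma~\ref{lem:one}. The same holds with the indices $1$ and $2$ exchanged. So the tuple has this type and both $Y_1,Y_2$ are poor with probability at most $\min(b_1,b_2)/n$. It follows that
\[
\Pi(p)\le(w+1)^3M(p),\qquad M(p)=\max_{\text{types}}\,(b_1^\ell b_2)^{1/(\ell+1)} .
\]
The function $M$ is log-convex and nonincreasing, and $M(\gamma p)\le\gamma^{-w}M(p)$ for $0<\gamma\le1$. It therefore suffices to prove $M(p)\le D_\ell(p,\theta)^w$.

Let $\theta'=p_2(p_1/\theta)^\ell$, and use
\[
\binom{w-s_2}{u}\le\theta^{-u}(1+\theta)^{w-s_2},\qquad\binom{w-s_1}{u}\le(\theta')^{-u}(1+\theta')^{w-s_1}.
\]
As $\theta^\ell\theta'=p_1^\ell p_2$, the powers of $u$ cancel. With $G_1^\ell=p_1^{-\ell}+p_2\theta^{-\ell}$ and $G_2=(1+\theta)^\ell/p_2$, we get
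\[
b_1^\ell b_2\le\left[\binom{(k-2)w}{s_1}G_1^{w-s_1}\right]^\ell\binom{(k-2)w}{s_2}G_2^{w-s_2}.
\]
Now apply \eqref{eq:phi}.

\subsection{Proof of Lemma~\ref{lem:local}}

Let $s,e_2,e_3$ be the elementary symmetric polynomials in the numbers $x_i=Kp_iy_i$. Put
\[
y=\frac{s}{KP},\qquad L(y)=1-P+P(1+y)^{2/3},\qquad\kappa_2=\frac{P^2}{3K^4},\qquad\kappa_3=\frac{P^3}{27K^6}.
\]
By concavity, with the unused weight $P-\sum p_i$ placed at $0$, we have $1+\sum p_i((1+y_i)^{2/3}-1)\le L(y)$. Next, $p_iy_i^{2/3}=(p_i/K^2)^{1/3}x_i^{2/3}$, and $\sum_{i<j}p_ip_j\le P^2/3$ and $p_1p_2p_3\le P^3/27$. By H\"older's inequality, it suffices to prove
\begin{equation}\label{eq:reduced}
L(y)+\kappa_2^{1/3}e_2^{2/3}+\kappa_3^{1/3}e_3^{2/3}\le(1+s+e_2+e_3)^{2/3}.
\end{equation}
Put $s_0=3KP/5$. We use $1.6^{2/3}<1.368$ and the following three numerical inequalities, whose two sides are shown rounded.
\[
\begin{array}{llcc}
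&&(1,\,1.237)&(0.8,\,1.19)\\ \hline
\text{(a)}&(1+0.368P)^3\le(1-\kappa_2-\kappa_3)(1+s_0)^2&2.561<2.571&2.169<2.189\\
\text{(b)}&(3K^3/5)^3\le1+s_0&1.47<1.74&1.04<1.57\\
\text{(c)}&P^3\le9(K-1)^2(K^2P-P^2/3+4/5)&1<1.009&0.512<0.558
\end{array}
\]

Suppose first that $y\ge3/5$. The ratio $L(y)/(1+KPy)^{2/3}$ is decreasing, because its derivative has the sign of $1-KP-K(1-P)(1+y)^{1/3}<0$. So (a) gives $L(y)\le(1-\kappa_2-\kappa_3)^{1/3}(1+s)^{2/3}$, and \eqref{eq:reduced} follows from H\"older's inequality.

Now suppose that $y\le3/5$, so that $s\le s_0$. By (b) and the monotonicity of $s^j/(1+s)$,
\[
e_2\le s^2/3\le\kappa_2(1+s),\qquad e_3\le s^3/27\le\kappa_3(1+s).
\]
The right side of \eqref{eq:reduced} minus the left side is nonincreasing in $e_j$ as long as $e_j\le\kappa_j(1+s)$. We may therefore take $e_2=s^2/3$ and $e_3=s^3/27$, and \eqref{eq:reduced} becomes
\[
L(y)+\frac{P^2}3y^{4/3}+\frac{P^3}{27}y^2\le\Big(1+\frac{KPy}3\Big)^2 .
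\]
The function $(1+\frac23y-(1+y)^{2/3})/y^2$ is decreasing, since the second derivative of its numerator is decreasing. It exceeds $4/45$ at $y=3/5$. Thus $L(y)\le1+\frac23Py-\frac4{45}Py^2$, and it remains to show
\[
\frac P3y^{4/3}\le 2\cdot\frac{K-1}{3}\,y+\frac{K^2P-P^2/3+4/5}{9}\,y^2 .
\]
This follows from (c) and the three-term AM--GM inequality.

\subsection{Proof of Lemma~\ref{lem:three}}

Let $p=(p_1,p_2,p_3)$ be positive with sum at most $P$. We will show that $\Pi(p)\le H(p)^w$. This suffices because $H(\gamma p)\le H(p)/\gamma$ and $H$ is log-convex. Indeed, the second derivative of $\log\phi_a(K^2/x)$ is $x^{-2}-a(K^2+x)^{-2}$, which is positive for $a\le2$ and $0<x\le1$.

A \emph{template} $Z$ on a set $X'$ marks each element in one of three ways: with a color $i\in\{1,2,3\}$, of weight $p_i$; as blank, of weight $1-\sum p_i$; or with a set $\sigma$, of weight $\prod_{i\in\sigma}p_i$. Let $\wt(Z)$ be the product of the weights of the marks. Let $Z_i$ be the family of subsets of $X'$ which contain every element marked with a set $\sigma\ni i$, and whose other elements all have color $i$. For a nonnegative measure $\nu$ on subsets of $X'$, write $\|\nu\|_i=\sum_T\nu(\{T\})(Kp_i)^{|T|}$. We claim that any three such measures satisfy
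\begin{equation}\label{eq:tensor}
\sum_Z\wt(Z)\prod_{i=1}^3\nu_i(Z_i)^{2/3}\le\prod_{i=1}^3\|\nu_i\|_i^{2/3}.
\end{equation}

We induct on $|X'|$, the empty case being trivial. Pick $x\in X'$. Let $\nu_i^0$ and $\nu_i^1$ be the measures on subsets of $X'\setminus\{x\}$ that come from the sets avoiding and containing $x$, respectively. Put $\alpha_i=\|\nu_i^0\|_i$ and $\beta_i=\|\nu_i^1\|_i$, so that $\|\nu_i\|_i=\alpha_i+Kp_i\beta_i$. Once the mark of $x$ is fixed, we may delete $x$, replacing $\nu_i$ by $\nu_i^0+\nu_i^1$ if $x$ has color $i$, by $\nu_i^1$ if its mark is a set containing $i$, and by $\nu_i^0$ otherwise. By induction, the left side of \eqref{eq:tensor} is at most
\[
\Big(1-\sum_ip_i\Big)\prod_j\alpha_j^{2/3}+\sum_ip_i(\alpha_i+\beta_i)^{2/3}\prod_{j\ne i}\alpha_j^{2/3}+\sum_\sigma\prod_{i\in\sigma}p_i\beta_i^{2/3}\prod_{j\notin\sigma}\alpha_j^{2/3}.
\]
Lemma~\ref{lem:local} with $y_i=\beta_i/\alpha_i$ bounds this by $\prod_i(\alpha_i+Kp_i\beta_i)^{2/3}$. If some $\alpha_i$ vanishes, the same bound holds by continuity. This proves \eqref{eq:tensor}.

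Now fix $S_4,\dots,S_k$, with union $W$ (empty if $k=3$), and let $X'=X\setminus W$. Fix $A_1,A_2,A_3\subset W$ of size at most $w$, and put $w_i=w-|A_i|$. For $T\subset X'$ let $\nu_i(\{T\})=\mu(\{T\cup A_i\})$. This measure is supported on $w_i$-sets, and its total mass is $\mu_{A_i}$, where $\mu_A=\mu\{T:T\cap W=A\}$.

A triple with $S_i\cap W=A_i$, together with a coloring of the free elements, determines a template $Z$. The free elements keep their marks, an element of $X'$ lying only in $S_i$ gets color $i$, and any other element $x\in X'$ is marked with $\{i:x\in S_i\}$. Then $S_i\setminus W\in Z_i$ and $\nu_i(Z_i)=\mu(\F_i(Y_i))$. The coloring of the free elements has probability $\wt(Z)\prod p_i^{-w_i}$. Hence the probability that $S_i\cap W=A_i$ and $Y_i$ is $i$-poor for $i=1,2,3$ is at most
\begin{align*}
\prod_ip_i^{-w_i}\sum_{Z:\ \text{all }\nu_i(Z_i)<1/n}\wt(Z)\prod_i\nu_i(Z_i)
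&\le\frac1n\prod_ip_i^{-w_i}\sum_Z\wt(Z)\prod_i\nu_i(Z_i)^{2/3}\\
&\le\frac1n\prod_i(K^2/p_i)^{w_i/3}\mu_{A_i}^{2/3},
\end{align*}
where the last step is \eqref{eq:tensor}. Finally we sum over the $A_i$. Since $\sum_A\mu_A=1$, H\"older's inequality and \eqref{eq:phi} give
\[
\sum_{A\subset W}G^{(w-|A|)/3}\mu_A^{2/3}\le\Big(\sum_{A\subset W}G^{w-|A|}\Big)^{1/3}\le\phi_{k-3}(G)^{w/3}
\]
for every $G>0$. Thus $\Pi(p)\le H(p)^w$.

\subsection{Proof of the Upper Bounds in Theorem~\ref{thm:main} for $k\ge3$}

Let $(h,c^*)=(0.45,\,4.7)$ if $k=3$, and $(h,c^*)=(1/(k-2),\,c_k)$ if $k\ge4$. Let $\Delta$ be the set of vectors $q$ with $h\ge q_1\ge\dots\ge q_k\ge0$ and $\sum q_i=1$.

\begin{lemma}\label{lem:cover}
There is $c<c^*$ such that, for every $q\in\Delta$, either $(q_1,q_2)$ or $(q_1,q_2,q_3)$ dominates a vector of rate $c$ whose coordinates are all at least $1/(2k)$.
\end{lemma}

\begin{proof}
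Every $q\in\Delta$ satisfies
\[
\frac{1-q_1}{k-1}\le q_2\le q_1\le h,\qquad q_3\ge q_3':=\frac{1-q_1-q_2}{k-2}.
\]
For $k\le5$ we apply Lemmas~\ref{lem:two} and~\ref{lem:three} to the following sets $Q$. The last column gives the values at the three points, rounded up.
\[
\begin{array}{clll}
k&\text{function}&Q&\text{values}\\ \hline
3&H&(\tfrac13,\tfrac13,\tfrac13),\ (.38,.38,.24),\ (.435,.2825,.2825)&4.591,\ 4.694,\ 4.691\\[2pt]
3&D_3(\cdot,.36)&(.38,.38),\ (.435,.2825),\ (.45,.275)&4.679,\ 4.667,\ 4.631\\[2pt]
4&H&(\tfrac14,\tfrac14,\tfrac14),\ (.3,.3,.2),\ (.4,.2,.2)&6.67,\ 6.42,\ 6.67\\[2pt]
4&D_2(\cdot,.25)&(.3,.3),\ (.4,.2),\ (\tfrac12,\tfrac16)&6.61,\ 6.62,\ 6.57\\[2pt]
5&H&(\tfrac15,\tfrac15,\tfrac15),\ (\tfrac13,\tfrac13,\tfrac19),\ (\tfrac13,\tfrac16,\tfrac16)&9.23,\ 8.55,\ 9.01
\end{array}
\]
All values are below $c^*$, which is $4.7$, $6.75$ and $9.48\ldots$ in the three cases. All the triples have sum at most $P$.

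For $k=5$, the point $(q_1,q_2,q_3')$ always lies in the triangle of the $H$ row. For $k=3,4$, either it lies in the triangle of the $H$ row, or $(q_1,q_2)$ lies on or above the broken line through the three points of the $D$ row. This settles $k\le5$.

Let $k\ge6$, and write $\phi=\phi_{k-2}$. The pair $(q_1,q_2)$ dominates $(q_1,\frac{1-q_1}{k-1})$, which lies on the segment from $(\frac1k,\frac1k)$ to $(\frac1{k-2},\frac{k-3}{(k-1)(k-2)})$. We use Lemma~\ref{lem:two} with $\ell=1$, noting that $D_1(q,q_2)^2=\phi(1+1/q_1)\phi(1+1/q_2)$. At the first endpoint the value of $D_1$ is $\phi(k+1)$, and
\[
\frac{\phi(k+1)}{c_k}=\Big(1+\frac2{k-1}\Big)\Big(1-\frac3{k^2-1}\Big)^{k-2}<1 .
\]
Indeed, this ratio is less than $\exp\frac{8-k}{k^2-1}$, which handles $k\ge8$, and it is less than $0.98$ for $k=6,7$.

At the second endpoint, $D_1^2=\phi(k-1)\phi(k+1+\frac2{k-3})$. We have $(\log\phi)'(G)=\frac{G-k+3}{G(G+1)}$. So $\log\phi$ increases by at least $\frac4{(k+1)(k+2)}$ over $[k-1,k+1]$, and by at most $\frac{28/9}{(k+1)(k+2)}$ over $[k+1,k+\frac53]$. Hence $D_1\le\phi(k+1)$ here too.
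\end{proof}

Choose $0<\delta<1/(2k)$ with $c'=c/(1-2k\delta)<c^*$, and then $N$ with $\frac{k-1}{N+k-1}\le\delta/2$. Both depend only on $k$. By Lemma~\ref{lem:knife}, $n$ times the probability that the tuple is not $n$-inflatable is at most a sum of $O_k(1)$ terms $\Pi(p)$. In each term we may assume that $p_1\ge\dots\ge p_k$, we have $\sum p_i\ge1-\delta/2$, and zero coordinates are omitted from the argument of $\Pi$.

Suppose that $p_1\ge h+\delta/(2k)$. For $k=3$, \eqref{eq:one} gives $\Pi(p)\le\phi_2(1/0.45)^w<4.68^w$. For $k\ge4$, the ratio of term $s-1$ to term $s$ in \eqref{eq:one} is
\[
\frac{s}{((k-1)w-s+1)p_1}\le\frac1{(k-2)p_1}\le\frac{h}{h+\delta/(2k)}<1 .
\]
Therefore $\Pi(p)=O_k\big(\binom{(k-1)w}{w}\big)$.

Suppose instead that $p_1<h+\delta/(2k)$. Lower to $h$ any coordinates that exceed it. The sum is now at least $1-\delta$. Since $kh\ge1$, we can raise coordinates, keeping them at most $h$, until the sum is $1$. After sorting, this gives $q\in\Delta$ with $p_i\ge q_i-\delta$ for all $i$. If $q^*$ is the vector of rate $c$ supplied by Lemma~\ref{lem:cover}, then $p_i\ge(1-2k\delta)q_i^*$ in each of its coordinates. Hence $\Pi(p)\le(w+1)^3(c')^w$, which is $o((c^*)^w/\sqrt w)$. This proves the upper bounds in (ii) and (iii).

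\subsection{Proof of the Upper Bound in Theorem~\ref{thm:main} for $k=2$}

By Theorem~\ref{thm:easy}, we may assume that $w$ is large. Let $U$ be a subset of some member of $\F$, and write $r=w-|U|$. Let $a(U)=\mu\{T:T\supset U\}$, and let $\pi(U)$ be the probability that $S_1\cap S_2=U$ and the pair is not $n$-inflatable. Define
\[
\tau(U)=2^{-r}n\,a(U),\qquad g(U)=2^{-r}n\,\pi(U)/a(U).
\]
We need three facts about $g$.

First, $g(U)\le2$. This follows from Lemmas~\ref{lem:inflate} and~\ref{lem:one} with $p=(\frac12,\frac12)$ and $A=U$, because the other set contains $U$ with probability $a(U)$.

Second,
\begin{equation}\label{eq:heavy}
g(U)=O(1/\sqrt w)\qquad\text{if }r\ge w/2\text{ and }\tau(U)>w .
\end{equation}
To see this, apply Lemma~\ref{lem:knife} with $N=2w$ and $\mathcal E=\{S_1\cap S_2=U\}$. By symmetry, $\pi(U)\le2\sum_{j=0}^w\pi_j$, where $\pi_j$ is the term with $p=(\frac{w+j}{2w+1},\frac{w-j}{2w+1})$. Lemma~\ref{lem:one} gives
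\[
\pi_j\le a(U)p_1^{-r}/n\le2e^{-j/4}\,2^ra(U)/n .
\]
For $j\le\sqrt w$ we use a different bound. Let $\G_i$ be the family of $T\in\F$ such that $T\supset U$ and all of $T\setminus U$ has color $i$. Recolor $S_1\setminus U$ with color $1$ and $S_2\setminus U$ with color $2$. This turns $\G_i$ into $\F_i(Y_i)$, and it amounts to conditioning on the event $\{S_1\in\G_1,\ S_2\in\G_2\}$, which has probability $(p_1p_2)^r$. Summing over the pairs with intersection $U$,
\[
\pi_j\le(p_1p_2)^{-r}\,\E\Big[\prod_{i=1}^2\mu(\G_i)\mathbf 1\{\mu(\G_i)<1/n\}\Big]\le\frac{(p_1p_2)^{-r}}{n^2}=O(4^r/n^2).
\]
Altogether $g(U)=O(\sqrt w/\tau(U)+e^{-\sqrt w/4})$, which implies \eqref{eq:heavy}.

Third, we have $\pi(U')\le a(U')^2$ and $\sum_{U'\supset U}\pi(U')\le a(U)^2$. Hence for each $d$,
\begin{equation}\label{eq:super}
\sum_{U'\supset U,\ |U'|=|U|+d}g(U')^2\le4^{d-r}n^2\sum_{U'\supset U}\pi(U')\le4^d\tau(U)^2 .
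\end{equation}

Now draw $S$ from $\mu$, order it uniformly at random, and let $C_u$ consist of its first $u$ elements. Then $\Pr[C_u=U]=a(U)/\binom wu$ for $|U|=u$, so
\[
n\sum_U\pi(U)=3^w\sum_{u=0}^w\rho_u\,\E g(C_u),\qquad\rho_u=\binom wu\frac{2^{w-u}}{3^w}.
\]
The $\rho_u$ are binomial probabilities with mean $w/3$, and each is $O(1/\sqrt w)$. Since $g\le2$, the terms with $|u-w/3|>w/100$ contribute an exponentially small amount to the last sum. Among the others, the events $\tau(C_u)>w$ contribute $O(1/\sqrt w)$ by \eqref{eq:heavy}. It thus suffices to prove $\E\Sigma=O(1)$ for
\[
\Sigma=\sum_ug(C_u)\mathbf 1\{\tau(C_u)\le w\},
\]
where $u$ runs over the integers of one fixed parity with $|u-w/3|\le w/100$.

Condition on $S,C_0,\dots,C_u$, and suppose that $\tau(C_u)\le w$. The set $C_{u+d}$ is uniform among $\binom{w-u}d$ supersets of $C_u$, and $w-u\ge0.65w$. By \eqref{eq:super} and Cauchy--Schwarz, the conditional expectation of the sum of the later terms of $\Sigma$ is at most
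\[
w\sum_{2\le d\le w/50}2^d\binom{w-u}d^{-1/2}\le w\sum_{2\le d\le w/50}\Big(\frac{7d}w\Big)^{d/2}\le\sum_{d\ge2}7d\Big(\frac7{50}\Big)^{d/2-1}=O(1).
\]
Expanding the square and using $g\le2$ on the diagonal, we get $(\E\Sigma)^2\le\E\Sigma^2=O(\E\Sigma)$. Hence $\E\Sigma=O(1)$, and $B_2(w)=O(3^w/\sqrt w)$.

\section{Complete Set Systems}

We finish with the lower bounds, all of which use $\F=\binom{[m]}w$. In any blowup, taking $T_j=S_j$ shows that each member of $\F_i$ meets the set of shared elements exactly in $U_i$. Also, an element that is not shared appears in at most one of the families. So if there are $M$ elements that are not shared and $|S_i\setminus U_i|=r$ for all $i$, then
\begin{equation}\label{eq:small}
\min_i|\F_i|\le\binom{\lfloor M/k\rfloor}r .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
For (iii), take $n=|\F|-1$. If $S_1\subset S_2\cup\dots\cup S_k$, then $U_1=S_1$ and every blowup has $\F_1=\{S_1\}$, so the tuple is not $n$-inflatable. As $m\to\infty$, the sets $S_2,\dots,S_k$ are pairwise disjoint with probability tending to $1$. The covering therefore has probability $(1-o(1))\binom{(k-1)w}w/|\F|$.

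For (i), fix $1\le r\le w$ and take $n=\binom mw\big/\big(\binom{\lfloor m/2\rfloor}r+1\big)$. By \eqref{eq:small}, no pair with $|S_1\cap S_2|=w-r$ is $n$-inflatable. These pairs have probability $\binom wr\binom{m-w}r/\binom mw$. Letting $m\to\infty$ gives $B_2(w)\ge\binom wr2^r$, which is $\Omega(3^w/\sqrt w)$ for $r=\lceil2w/3\rceil$.

For (ii), let $w=30t$ and $m=226t$. Consider the triples in which $t$ elements lie in all three sets, each pair of sets has $5t$ further common elements, and each set has $19t$ elements of its own. There are $153t$ free elements, and $M=210t$. By \eqref{eq:small}, none of these triples is $n$-inflatable for $n=\frac12\binom mw/\binom{70t}{19t}$. Therefore
\[
B_3(30t)\ge\frac{(226t)!}{t!\,(5t)!^3\,(19t)!^3\,(153t)!}\cdot\frac1{2\binom{226t}{30t}^2\binom{70t}{19t}}=e^{(\lambda+o(1))t}.
\]
Writing $f(x)=x\ln x$, Stirling's formula gives
\[
\lambda=2f(30)+2f(196)+f(51)-f(226)-f(153)-f(70)-2f(19)-3f(5)=45.49\ldots,
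\]
while $30\ln4.55=45.45\ldots$. Since $B_3(w)$ is nondecreasing in $w$, this proves the bound for all large $w$.
\end{proof}

\begin{proof}[Proof of sharpness in Corollary~\ref{cor:sf}]
Fix $1\le n<k^w$. By \eqref{eq:small}, every blowup of a pairwise disjoint tuple has a family of size at most $k^{-w}|\F|$, so no such tuple is $n$-inflatable. As $m\to\infty$, almost all tuples are pairwise disjoint, and in particular are sunflowers. Now let $n$ tend to $k^w$.
\end{proof}

This example shows that $n\ge k^w$ is necessary even if one only wants almost all tuples to be inflatable, while Theorem~\ref{thm:easy} shows that $n=(ek)^w$ is sufficient as $w\to\infty$.

The case $k=3$ of Theorem~\ref{thm:main} is the one that remains open. We conjecture that complete set systems give the right exponential rate there as well.

\begin{thebibliography}{9}
\bibitem{A} R. Alweiss, \emph{Set system blowups}, arXiv:2003.11202.
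\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{DS} L. E. Dubins and E. H. Spanier, \emph{How to cut a cake fairly}, Amer. Math. Monthly 68 (1961), 1--17.
\bibitem{HW} J. H\aa stad and A. Wigderson, \emph{The randomized communication complexity of set disjointness}, Theory Comput. 3 (2007), 211--219.
\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov, and I. Tomon, \emph{Disjoint pairs in set systems and combinatorics of low rank matrices}, arXiv:2411.13510.
\bibitem{KT} D. Kane and T. Tao, \emph{A bound on partitioning clusters}, arXiv:1702.00912.
\bibitem{L} D. Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory 1 (1966), 299.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.
\end{thebibliography}

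\end{document}
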